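# A short proof of the Elduque–Okubo theorem on $S_4$-symmetry of the Tits construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elduque and Okubo showed that the Tits algebra $\mathcal T(C,J)$, with $S_4$ acting through the split Cayley algebra $C$, is coordinatized by Allison's algebra of $2\times2$ matrices over $J$. Their proof analyses $\operatorname{der}C$ and then checks eighteen products. We deduce the theorem from two identities between derivations of $C$, checked together on three generators. The proof does not need $C$ to be split. We also give a short proof of their companion theorem on tensor products of composition algebras.

## 1. Introduction

Throughout, $k$ is a field of characteristic $\ne2,3$, and indices are read modulo 3. Results of [EO] are numbered as in its arXiv version.

Let $J$ be a unital Jordan algebra with a *normalized trace*: a linear form $t$ with $t(1)=1$ and $t((xy)z)=t(x(yz))$. Put
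$$x\times y=2xy-3t(x)y-3t(y)x+\bigl(9t(x)t(y)-3t(xy)\bigr)1 .$$
Following Allison [A78], let $\mathcal A(J)$ be the space of matrices with diagonal entries in $k$ and off-diagonal entries in $J$, with product
$$\begin{pmatrix}\alpha&x\\y&\beta\end{pmatrix}\begin{pmatrix}\alpha'&x'\\y'&\beta'\end{pmatrix}=\begin{pmatrix}\alpha\alpha'+3t(xy')&\alpha x'+\beta'x+y\times y'\\ \alpha'y+\beta y'+x\times x'&\beta\beta'+3t(yx')\end{pmatrix}.$$
Its involution exchanges the diagonal entries.

Suppose that $S_4$ acts by automorphisms on an anticommutative algebra $\mathcal T$. Write $\tau_1=(12)(34)$, $\tau_2=(23)(14)$, $\varphi=(123)$ and $\tau=(12)$. The *coordinate algebra* [EO07] is
$$\mathcal T_0=\{X:\tau_1X=X,\ \tau_2X=-X\},\qquad X\cdot Y=-\tau[\varphi X,\varphi^2Y],\qquad \bar X=-\tau X .$$

The main theorem of [EO] is the following. The Tits construction and the action are recalled in Section 2.

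**Theorem ([EO, Theorem 4.4]).** *Let $C$ be the split Cayley algebra, and suppose that $\mathcal T=\mathcal T(C,J)$ is a Lie algebra. Let $S_4$ act on $\mathcal T$ through $C$. Then $\mathcal T_0\cong\mathcal A(J)$ as algebras with involution.*

### Previous work

The proof in [EO] first finds a basis of $\mathcal T_0\cap\operatorname{der}C$. This uses the innerness of all derivations of $C$, a cyclic identity for inner derivations, and a $\mathbb Z_3$-grading. It leaves six types of element and thirty-six products. A symmetry halves this number, and the remaining eighteen products are computed one by one. This is the only direct proof I know.

There are several related results.

- Benkart and Elduque [BE] compute the coordinate algebra of a Lie algebra whose bracket is given in $\mathfrak{sl}_3$-isotypic form. See [Tr] for such decompositions of the exceptional Lie algebras.
- De Medts and Smet [DS] obtain structurable algebras in matrix form from the more general $AG_2$-graded Lie algebras.
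- Nath [N] gives an explicit isomorphism between the constructions of Tits and Faulkner when $J$ has degree 3.

To obtain the theorem from [BE] or [DS], one must still rewrite Tits' bracket in their coordinates and identify the structure maps with $x\times y$ and $3t(xy)$.

### What is new

The contribution is the proof in Section 3. We treat $C$ and $\mathcal A(J)$ as modules over a quadratic algebra $K$, and we treat $1\in J$ together with the trace-zero elements. This leaves two types of element and four brackets. Three of the brackets are immediate, and the fourth follows from a $3\times3$ table.

The proof uses no innerness theorem, cyclic identity, root system or representation theory. Its only outside inputs are the textbook facts (F1) and (F2) below. It also applies unchanged to non-split $K$, a case that could otherwise be reached by scalar extension.

The ingredients have precedents. The model $K\oplus K^3$ of the octonions is classical [J]. Writing matrix structurable algebras over $K$ goes back to [A79]; see also [AFY, DM]. Letting a derivation play the role of $a\otimes1$ is familiar for quaternions ([T62], [EO, Remark 4.6]) and underlies the $\mathfrak{sl}_3$-models. Studying derivations of $C$ through quaternion subalgebras and generators is also standard; see for example [Dr].

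## 2. Notation and statement

### Two standard facts

Let $C$ be a Cayley algebra with norm $n$, trace $\operatorname{tr}$ and trace-zero subspace $C^0$.

**(F1)** [S, Chapter III] The associator $(p,q,z)=(pq)z-p(qz)$ is alternating, and $D_{p,q}(z)=[[p,q],z]+3(p,z,q)$ defines a derivation of $C$.

**(F2)** (Cayley–Dickson doubling, [SV, §1.5]) Let $Q\subset C$ be a quaternion subalgebra, that is, a four-dimensional unital subalgebra on which $n$ is nondegenerate. Then $Q$ is associative, and
$$zp=\bar pz,\qquad p(qz)=(qp)z\qquad(p,q\in Q,\ z\in Q^\perp).$$

### The Tits construction

Put $J^0=\ker t$, $x^\circ=x-t(x)1$, $x*y=(xy)^\circ$ and $d_{x,y}(z)=x(yz)-y(xz)$. For a unital composition algebra $C$, Tits [T66] defines the anticommutative algebra
$$\mathcal T(C,J)=\operatorname{der}C\oplus(C^0\otimes J^0)\oplus d_{J,J}.$$
The outer summands are commuting subalgebras, acting naturally on the middle one, and
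$$[a\otimes x,b\otimes y]=t(xy)D_{a,b}+[a,b]\otimes x*y+2\operatorname{tr}(ab)\,d_{x,y}.\tag{1}$$

### The Cayley algebra over $K$

Let $K=k\oplus ks$ with $s^2\in k^\times$ and conjugation $\bar s=-s$. Let $C$ be the free left $K$-module with basis $1,w_0,w_1,w_2$. Put $W_i=Kw_i$ and $W=W_0\oplus W_1\oplus W_2$. Left multiplication by $K$ is the module action. The other products are
$$a\lambda=\bar\lambda a,\qquad(\lambda w_i)(\mu w_i)=-\lambda\bar\mu,\qquad(\lambda w_i)(\mu w_{i+1})=\bar\lambda\bar\mu\,w_{i+2}=-(\mu w_{i+1})(\lambda w_i),\tag{2}$$
for $a\in W$ and $\lambda,\mu\in K$.

The group $S_4$ acts on $C$ by $K$-linear automorphisms. The images of $(w_0,w_1,w_2)$ are
$$\tau_1:(w_0,-w_1,-w_2),\quad\tau_2:(-w_0,w_1,-w_2),\quad\varphi:(w_1,w_2,w_0),\quad\tau:(-w_0,-w_2,-w_1).\tag{3}$$
It acts on $\mathcal T(C,J)$ by $\psi(D+a\otimes x+d)=\psi D\psi^{-1}+\psi(a)\otimes x+d$.

If $s^2=1$, put $e_1=\frac12(1+s)$, $e_2=\frac12(1-s)$, $u_i=e_1w_i$ and $v_i=e_2w_i$. Then (2) is the multiplication table of the split Cayley algebra in [EO, (1.3)], and (3) is the action [EO, (1.5)].

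In general $C$ becomes this algebra over an extension of $k$, so it is a Cayley algebra. The spaces $K,W_0,W_1,W_2$ are mutually orthogonal, and $n(\lambda)=n(\lambda w_i)=\lambda\bar\lambda$. For $k=\mathbb R$ and $K=\mathbb C$, we get the division octonions.

### The matrix algebra over $K$

Let $A=K\oplus(K\otimes J)$, with involution $\overline{\lambda+\rho\otimes x}=\bar\lambda+\rho\otimes x$ and product
$$(\lambda+\rho\otimes x)(\mu+\nu\otimes y)=\bigl(\lambda\mu+3t(xy)\rho\bar\nu\bigr)+\lambda\nu\otimes y+\bar\mu\rho\otimes x+\bar\rho\bar\nu\otimes(x\times y).\tag{4}$$
If $s^2=1$, this is $\mathcal A(J)$, through
$$\begin{pmatrix}\alpha&x\\y&\beta\end{pmatrix}=(\alpha e_1+\beta e_2)+e_1\otimes x+e_2\otimes y .$$
So the case $s^2=1$ of the following statement gives the Elduque–Okubo theorem in full.

**Theorem 1.** *For every $K$ as above and every unital Jordan algebra $J$ with a normalized trace, the coordinate algebra of $\mathcal T=\mathcal T(C,J)$ is isomorphic to $A$ as an algebra with involution.*

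## 3. Proof of Theorem 1

### Step 1. Two identities between derivations

Let $p,q$ lie in a quaternion subalgebra $Q$, and put $r=[p,q]$. Then
$$D_{p,q}(z)=[r,z]\quad(z\in Q),\qquad D_{p,q}(z)=-rz\quad(z\in Q^\perp).\tag{5}$$
The first formula holds because $Q$ is associative. For the second, $\bar r=-r$, so (F2) gives $[r,z]=2rz$ and $(p,z,q)=-(p,q,z)=-rz$.

For $a\in W$, define
$$\delta_a=\tfrac12D_{s,\,s^{-1}a}.$$
Since $[s,s^{-1}a]=2a$, formula (5) for $Q=K\oplus W_i$ gives
$$\delta_a(s)=2as,\qquad\delta_a(a)=0,\qquad\delta_a(b)=-ab\qquad(a\in W_i,\ b\in W_j,\ i\ne j).\tag{6}$$

For $\lambda\in K$, let $R_i(\lambda)$ be the $K$-linear map given by
$$1\mapsto0,\qquad w_i\mapsto0,\qquad w_{i+1}\mapsto\lambda w_{i+2},\qquad w_{i+2}\mapsto-\bar\lambda w_{i+1}.$$

**Lemma.** *Let $a=\rho w_1$, $b=\nu w_2$, $c=ab$ and $S=3R_0(\bar\rho\nu)$, where $\rho,\nu\in K$. Then*
$$D_{a,b}=S-\delta_c,\qquad[\delta_a,\delta_b]=S+2\delta_c .$$

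*Proof.* Both identities are $k$-bilinear in $(\rho,\nu)$, so we may assume that $\rho$ and $\nu$ are invertible. By (2), the elements $1,a,b,c$ then span a quaternion subalgebra orthogonal to $s$, and $s,a,b$ generate $C$. The values of our derivations on these generators are
$$\begin{array}{c|ccc}
 & s & a & b\\ \hline
\delta_c & 2cs & -ca & -cb\\
D_{a,b} & -2cs & 4ca & 4cb\\
{[\delta_a,\delta_b]} & 4cs & ca & cb
\end{array}$$
The first row is (6). The second is (5) with $r=2c$. The third follows from (6) and (F2):
$$\begin{aligned}
[\delta_a,\delta_b](s)&=-2a(bs)+2b(as)=-2(ba)s+2(ab)s=4cs,\\
[\delta_a,\delta_b](a)&=\delta_a(c)=ca,\qquad[\delta_a,\delta_b](b)=\delta_b(c)=cb .
\end{aligned}$$

Hence $D_{a,b}+\delta_c$ and $[\delta_a,\delta_b]-2\delta_c$ are the same derivation $E$, and
$$E(s)=0,\qquad E(a)=3ca=3n(a)b,\qquad E(b)=3cb=-3n(b)a .$$
It follows that $E$ is $K$-linear and that $E(c)=3n(a)b^2-3n(b)a^2=0$. So $E$ agrees with $S$ on the $K$-basis $1,a,b,c$. ∎

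Taking $\rho=1$ shows that $R_0(\nu)$ is a derivation. Hence so is $R_i(\nu)=\varphi^iR_0(\nu)\varphi^{-i}$.

### Step 2. The cross product

For $a\in W$ and any $x\in J$, put
$$a\langle x\rangle=t(x)\,\delta_a+a\otimes x^\circ\in\mathcal T .$$
Let $\psi\in S_4$ and $R=R_i(\lambda)$. The automorphism $\psi$ fixes $s$, and the derivation $R$ kills $s$. The definition of $\delta_a$ therefore gives $\psi\delta_a\psi^{-1}=\delta_{\psi a}$ and $[R,\delta_a]=\delta_{Ra}$. Thus
$$\psi\bigl(a\langle x\rangle\bigr)=(\psi a)\langle x\rangle,\qquad[R,a\langle x\rangle]=(Ra)\langle x\rangle.\tag{7}$$

Write $x=\alpha1+x^\circ$, $y=\beta1+y^\circ$ and $\theta=t(x^\circ y^\circ)$. By the definition of the cross product,
$$t(xy)=\alpha\beta+\theta,\qquad x\times y=(2\alpha\beta-\theta)1+\bigl(2x^\circ*y^\circ-\alpha y^\circ-\beta x^\circ\bigr).$$
Take $a,b,c,S$ as in the Lemma. Then $\delta_a(b)=-c$, $\delta_b(a)=c$, $[a,b]=2c$ and $\operatorname{tr}(ab)=0$. So (1) and the Lemma give
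$$\begin{aligned}
\bigl[a\langle x\rangle,b\langle y\rangle\bigr]
&=\alpha\beta(S+2\delta_c)+\theta(S-\delta_c)+c\otimes\bigl(2x^\circ*y^\circ-\alpha y^\circ-\beta x^\circ\bigr)\\
&=t(xy)\,S+c\langle x\times y\rangle .
\end{aligned}\tag{8}$$

### Step 3. The homomorphism

Define linear maps $\iota_i:A\to\mathcal T$ by
$$\iota_i(\lambda+\rho\otimes x)=R_i(\lambda)+(\rho w_i)\langle x\rangle .$$
By (3), conjugation by $\tau_1,\tau_2,\tau$ sends $R_0(\lambda)$ to $R_0(\lambda)$, $-R_0(\lambda)$, $-R_0(\bar\lambda)$ respectively. Together with (7), this gives
$$\iota_0(A)\subset\mathcal T_0,\qquad\varphi\iota_i=\iota_{i+1},\qquad-\tau\iota_0(m)=\iota_0(\bar m).$$
In particular, $\iota_0$ preserves the involution. Next,
$$\begin{aligned}
[R_1(\lambda),R_2(\mu)]&=R_0(\bar\lambda\bar\mu),\\
[R_1(\lambda),(\nu w_2)\langle y\rangle]&=(\lambda\nu w_0)\langle y\rangle,\\
[(\rho w_1)\langle x\rangle,R_2(\mu)]&=(\bar\mu\rho w_0)\langle x\rangle,\\
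[(\rho w_1)\langle x\rangle,(\nu w_2)\langle y\rangle]&=R_0\bigl(3t(xy)\bar\rho\nu\bigr)+(\bar\rho\bar\nu w_0)\langle x\times y\rangle .
\end{aligned}$$
The first line is a commutator of $3\times3$ matrices over $K$. The next two are (7), and the last is (8).

Adding these lines and comparing with (4), we get $[\iota_1(m),\iota_2(m')]=\iota_0(\overline{mm'})$ for all $m,m'\in A$. Applying $-\tau$ gives
$$\iota_0(m)\cdot\iota_0(m')=\iota_0(mm').$$

### Step 4. Bijectivity

The joint eigenspaces of $\tau_1,\tau_2$ on $C$ are $K,W_0,W_1,W_2$. Hence
$$\mathcal T_0=\mathfrak d\oplus(W_0\otimes J^0),\qquad\text{where }\mathfrak d=\mathcal T_0\cap\operatorname{der}C .$$
The map $\iota_0$ sends $K\otimes J^0$ bijectively onto $W_0\otimes J^0$. It remains to show that $(\lambda,c)\mapsto R_0(\lambda)+\delta_c$ is a bijection $K\oplus W_0\to\mathfrak d$.

Every $D\in\mathfrak d$ satisfies $Ds\in W_0$, $Dw_0\in K$ and $Dw_1\in W_2$. If $Ds=0$, then applying $D$ to $sw_0+w_0s=0$ gives $2s\,Dw_0=0$, so $Dw_0=0$. Since $s,w_0,w_1$ generate $C$, the evaluation map
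$$\mathfrak d\to W_0\oplus W_2,\qquad D\mapsto(Ds,Dw_1)$$
is injective. By (6), it sends $R_0(\lambda)+\delta_c$ to $(-2sc,\ \lambda w_2-cw_1)$. Every element of $W_0\oplus W_2$ has this form for exactly one pair $(\lambda,c)$. This proves Theorem 1. ∎

**Remarks.**

1. For $s^2=1$, we have $D_{v_1,u_2}=3R_0(e_1)$, $D_{u_1,v_2}=3R_0(e_2)$, $D_{e_1-e_2,u_0}=2\delta_{u_0}$ and $D_{e_2-e_1,v_0}=2\delta_{v_0}$. So $\iota_0^{-1}$ is exactly the isomorphism $\Phi$ of [EO].

2. The proof applies unchanged to a Jordan superalgebra with a normalized trace vanishing on the odd part. The unit of $J$ and all derivations of $C$ are even, and $x$ and $y$ are never interchanged, so no signs arise. This gives [EO, Theorem 5.1] on $G(3)$ and $F(4)$.

## 4. The companion theorem

This section is independent of Section 3. It uses the same two devices: absorb the unit into the tensor notation, and identify derivations by evaluating them.

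Let $C$ and $C'$ be any unital composition algebras. Let $J=H_3(C')$, with product $X\circ Y=\frac12(XY+YX)$ and with $t$ equal to one third of the trace. Index rows and columns modulo 3, and write $E_{ij}$ for the matrix units.

Now let $S_4$ act trivially on $C$, and on $J$ by conjugation with the signed permutation matrices (3). The induced action on $\mathcal T=\mathcal T(C,J)$ is that of [EO, §6].

**Theorem 2 ([EO, Theorem 6.4]).** *For this action, $\mathcal T_0$ is isomorphic to the algebra $C\otimes C'$ with involution $p\otimes x\mapsto\bar p\otimes\bar x$.*

*Proof.* For $x\in C'$, put $x_i^\pm=xE_{i+1,i+2}\pm\bar xE_{i+2,i+1}$. By Artin's theorem [S, Chapter III], any two elements of $C'$ generate an associative unital subalgebra, which is closed under conjugation. For $X,Y,Z\in J$ with entries in such a subalgebra,
$$4d_{X,Y}(Z)=[[X,Y],Z].\tag{9}$$
Take $X=E_{i+1,i+1}$ and $Y=x_i^+$, and let $Z$ run over the elements $E_{jj}$ and $y_j^+$, which span $J$. This shows that $\operatorname{ad}x_i^-=4d_{X,Y}$ lies in $d_{J,J}$. So we may define $\kappa_i:C\otimes C'\to\mathcal T$ by
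$$\kappa_i\bigl((\alpha+a)\otimes x\bigr)=-\alpha\operatorname{ad}x_i^--a\otimes x_i^+\qquad(\alpha\in k,\ a\in C^0).$$
By (3), $\kappa_0$ maps into $\mathcal T_0$, and $\varphi\kappa_i=\kappa_{i+1}$. Since $\tau(x_0^\pm)=\pm(\bar x)_0^\pm$, we also have $-\tau\kappa_0(m)=\kappa_0(\bar m)$.

A derivation $d\in\mathcal T_0\cap d_{J,J}$ is determined by $d(E_{11})$. Indeed, if $d(E_{11})=0$, then $d$ commutes with the operator $L$ of Jordan multiplication by $E_{11}$. It therefore commutes with $\tau_2=1-8L+8L^2$. It also anticommutes with $\tau_2$, so $d=0$.

The elements of $J$ fixed by $\tau_1$ and negated by $\tau_2$ are the $x_0^+$. Each value $d(E_{11})$ is such an element, and $[x_0^-,E_{11}]=-x_0^+$. Hence $\kappa_0$ is a bijection onto $\mathcal T_0$.

Put $z=\overline{xy}$. Matrix multiplication gives
$$[x_1^\pm,y_2^\pm]=-z_0^-,\qquad[x_1^\pm,y_2^\mp]=z_0^+,\qquad x_1^+\circ y_2^+=\tfrac12z_0^+ .$$
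Consequently
$$[\operatorname{ad}x_1^-,\operatorname{ad}y_2^-]=4d_{x_1^+,y_2^+}=-\operatorname{ad}z_0^- ,$$
because all three derivations lie in $\mathcal T_0$ and agree on $E_{11}$, by associativity and (9). For $p=\alpha+a$ and $q=\beta+b$, formula (1) now gives
$$\begin{aligned}
[\kappa_1(p\otimes x),\kappa_2(q\otimes y)]
&=-\bigl(\alpha\beta+\tfrac12\operatorname{tr}(ab)\bigr)\operatorname{ad}z_0^-+\bigl(\alpha b+\beta a+\tfrac12[a,b]\bigr)\otimes z_0^+\\
&=\kappa_0(\overline{pq}\otimes\overline{xy}).
\end{aligned}$$
The last equality holds because the two parentheses are the scalar and trace-zero parts of $pq$. Applying $-\tau$ shows that $\kappa_0$ is multiplicative. ∎
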